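\documentclass[1p,preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{frontmatter}

\title{Sharp phase-locking threshold of heterogeneous oscillator rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a ring of $N$ Stuart--Landau oscillators with conservative coupling and random frequencies, uniformly distributed in an interval of width $w$. Simulations have shown that the nonlinear frequency shift $\alpha$ needed for global locking increases with $N$. We prove that it stays bounded if $w$ is less than twice the coupling. For larger $w$ it is asymptotic to $\ln N/I(w)$, where $I(w)$ is an explicit large-deviation action that does not depend on the gain. Above this threshold there is, with high probability, a stable locked state whose perturbations are amplified by at most a constant. Below it, every locked state amplifies some perturbation by a factor exponential in $\sqrt\alpha$. The amplitude dynamics is retained exactly. In the phase approximation the same threshold holds for ordinary linear stability.
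\end{abstract}
\end{frontmatter}

\section{Introduction}

Whether self-sustained oscillators with different natural frequencies can adopt a common rhythm is a basic question of synchronization theory \cite{book}. With local interactions the answer depends on the size of the array. A long array contains long stretches of atypical frequencies, and one such stretch can break the locked state.

For a chain of phase oscillators with sine coupling, Strogatz and Mirollo showed that the coupling must grow like $\sqrt N$ \cite{SM}. An even component in the coupling function makes locking much easier \cite{KE,SSK}. For bounded frequencies and a class of such functions, \"Ostborn obtained a finite critical coupling for the infinite chain \cite{Ost}. Moroney and Eastham treated Gaussian frequencies by simulations and by a continuum mapping to Anderson localization \cite{ME}. Their phase boundary is a scaling estimate, in which a factor logarithmic in $N$ is regarded as being of order one. It has also been observed that a phase lag can widen the locking domain \cite{Bol}, and that on a ring it favors twisted states \cite{twist}.

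Less is known when the amplitudes are dynamical variables. Lepri and Pikovsky simulated a disordered Ginzburg--Landau ring with purely reactive coupling \cite{LP}. They found global locking when the gain $\gamma$ or the nonlinear frequency shift $\alpha$ is large enough, and observed that the required value increases with $N$. Their data leave open whether it saturates and, if not, how it diverges.

Here we answer this question for $\alpha$, at any fixed gain. In units of the coupling, the threshold saturates if the disorder width satisfies $w<2$. This is a counterpart, with amplitudes, of \"Ostborn's result. Our main result concerns $w>2$, where we prove
\begin{equation}
\alpha_c(N)\sim\frac{\ln N}{I(w)}
\label{law}
\end{equation}
with an explicit constant $I(w)$. We are not aware of an earlier sharp size dependence in this regime, even for phase oscillators.

The proof reads the lattice index as a time, so that a locked state becomes an orbit of a random map for the current between neighbors. Locking fails when the orbit escapes from an interval. The escape rates are estimated by the standard exponential methods of large-deviation theory \cite{FW}, and (\ref{law}) is a law of Erd\H{o}s--R\'enyi type \cite{ER}. Stability is proved by adding a small cross term to an energy, a device familiar from hypocoercivity \cite{Vil}.

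Section \ref{sec:model} introduces the model and states the result. Section \ref{sec:locked} analyzes locked states for a given realization of the disorder. Section \ref{sec:ens} contains the probabilistic estimates, and Section \ref{sec:phase} treats the phase approximation.

\section{Model}
\label{sec:model}

With the coupling and the nonlinear dissipation scaled to unity, the model of Ref.~\cite{LP} is
\begin{equation}
\dot\psi_n=\left[i\omega_n+\gamma+(i\alpha-1)|\psi_n|^2\right]\psi_n+i(\psi_{n-1}+\psi_{n+1}),
\qquad n\in\mathbb Z/N\mathbb Z .
\label{cgl}
\end{equation}
The $\omega_n$ are independent and uniform in $[-w/2,w/2]$. We fix $\gamma,w>0$ and take $\alpha>0$ large. A \emph{locked state} is a nonzero solution $\psi_ne^{i\Omega t}$.

Write $\psi_n=a_ne^{i\theta_n}$ and measure phase differences from antiphase, $\varphi_n=\theta_{n+1}-\theta_n-\pi$. The ring closes if $\sum_n\varphi_n\in\pi N+2\pi\mathbb Z$. With $s_n=\sin\varphi_n$, $c_n=\cos\varphi_n$ and $r_n=a_{n+1}/a_n$,
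\begin{equation}
\begin{aligned}
\dot a_n/a_n&=\gamma-a_n^2+r_ns_n-r_{n-1}^{-1}s_{n-1},\\
\dot\theta_n&=\omega_n+\alpha a_n^2-r_nc_n-r_{n-1}^{-1}c_{n-1}.
\end{aligned}
\label{polar}
\end{equation}
Let $\nabla f_n=f_{n+1}-f_n$ and $Df_n=f_n-f_{n-1}$. Perturbations $u_n=\delta a_n/a_n$ and $y_n=\delta\varphi_n$ of a locked state satisfy $\sum_ny_n=0$ and
\begin{equation}
\begin{aligned}
\dot u_n&=-2a_n^2u_n+r_n(s_n\nabla u_n+c_ny_n)+r_{n-1}^{-1}(s_{n-1}Du_n-c_{n-1}y_{n-1}),\\
\dot y_n&=\nabla f_n,\\
f_n&=2\alpha a_n^2u_n+r_n(s_ny_n-c_n\nabla u_n)+r_{n-1}^{-1}(s_{n-1}y_{n-1}+c_{n-1}Du_n).
\end{aligned}
\label{lin}
\end{equation}

A locked state is \emph{stable} if all eigenvalues of the linearization have negative real part, apart from a simple zero due to the global phase. It is \emph{unstable} if some eigenvalue has positive real part. The spectrum does not limit transient growth in a long array, so we also use the \emph{amplification factor}
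\[
\mathcal K=\sup\frac{\|(u,y)(t)\|}{\|(u,y)(0)\|},\qquad
\|(u,y)\|^2=\sum_n\left(2\alpha\gamma u_n^2+y_n^2\right).
\]
The supremum is over $t\ge0$ and nonzero solutions of (\ref{lin}). We put $\mathcal K=\infty$ for unstable states. By Lemma \ref{lem:amp} below, all other states have $a_n>0$ when $\alpha$ is large.

To define the constant in (\ref{law}), let
\[
\Lambda(p)=\ln\mathbb E\,e^{p\omega_1}=\ln\frac{\sinh(pw/2)}{pw/2}.
\]
As $p$ runs over $(0,\infty)$, the ratio $\Lambda(p)/p$ increases from $0$ to $w/2$. Let $Q$ be its inverse function, with $Q(b)=0$ for $b\le0$ and $Q(b)=\infty$ for $b\ge w/2$. Then $Q$ is nondecreasing, and locally Lipschitz on $(-\infty,w/2)$. Put $g(s)=2\sqrt{1-s^2}$ and
\begin{equation}
\begin{gathered}
I_+(\mu)=\int_0^1Q(\mu-g(s))\,ds,\qquad I_-(\mu)=\int_{-1}^1Q(g(s)-\mu)\,ds,\\
I(w)=\sup_{0<\mu<2}\min\{I_+(\mu),I_-(\mu)\}.
\end{gathered}
\label{I}
\end{equation}
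The function $I_+$ is nondecreasing and $I_-$ is nonincreasing. For $w>2$ both are finite and positive at $\mu=1$, so $0<I(w)<\infty$.

\begin{theorem}
\label{thm:main}
Let $\gamma>0$.

(a) If $w<2$, there are $\alpha_0,N_0,K$ such that, for $\alpha\ge\alpha_0$, $N\ge N_0$ and every realization, the ring has a stable locked state with $\mathcal K\le K$.

(b) Let $w>2$, $I=I(w)$ and $\varepsilon>0$. There are $\alpha_0,K,\varrho>0$ such that for all $\alpha\ge\alpha_0$ and $N\ge\alpha^2$:
\begin{itemize}
\item[(i)] with probability at least $1-Ne^{-(I-\varepsilon)\alpha}$, the ring has a stable locked state with $\mathcal K\le K$;
\item[(ii)] with probability at least $1-\exp(-\lfloor Ne^{-(I+\varepsilon)\alpha}\rfloor)$, every locked state has $\mathcal K\ge e^{\varrho\sqrt\alpha}$.
\end{itemize}
\end{theorem}

Taking $\alpha=A\ln N$ and $N\to\infty$ gives the precise meaning of (\ref{law}). If $A>1/I$, then with probability tending to one there is a stable locked state whose amplification is bounded independently of $N$. If $A<1/I$, then with probability tending to one the amplification of every locked state diverges. At fixed large $\alpha$, the size at which locking is lost is $e^{(I+o(1))\alpha}$.

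From now on, constants $C$, the symbol $O(\cdot)$ and the phrase ``large $\alpha$'' may depend on $\gamma$, $w$ and on parameters fixed before $\alpha$. They never depend on $\alpha$, $N$, the site or the realization. For a sequence $v$, $|v|$ is the Euclidean norm, and $O(\delta)v$ is the image of $v$ under a finite-range linear operator with coefficients $O(\delta)$.

\section{Locked states}
\label{sec:locked}

Introduce the detuning $\mu$, the excess intensity $x_n$ and the current $\sigma_n$ by
\[
\Omega=\alpha\gamma-\mu,\qquad x_n=\alpha(a_n^2-\gamma),\qquad \sigma_n=a_na_{n+1}s_n/\gamma .
\]
The stationary form of (\ref{polar}) is exactly
\begin{equation}
\alpha D\sigma_n=x_n+\frac{x_n^2}{\alpha\gamma},\qquad
x_n=r_nc_n+r_{n-1}^{-1}c_{n-1}-\mu-\omega_n .
\label{stat}
\end{equation}
If the $x_n$ are bounded and the $c_n$ are positive, this is close to the random map
\begin{equation}
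\alpha(X_n-X_{n-1})=g(X_{n-1})-\mu-\omega_n .
\label{map}
\end{equation}
We first show that states violating either condition are strongly amplifying. We then construct stable states from orbits of (\ref{map}).

\subsection{Necessary conditions}

\begin{lemma}
\label{lem:amp}
For large $\alpha$, a locked state is either unstable or satisfies $a_n^2=\gamma+O(1/\alpha)$ at every site.
\end{lemma}

\begin{proof}
A locked state solves
\[
\left[\Omega-\omega_n-\alpha a_n^2+i(\gamma-a_n^2)\right]\psi_n=\psi_{n-1}+\psi_{n+1}.
\]
Multiplying by $\bar\psi_n$, summing and taking imaginary parts gives $\sum a_n^2(\gamma-a_n^2)=0$. Hence $\hat a=\max a_n$ satisfies $\hat a^2\ge\gamma$. The equation at a maximizing site gives $\hat a^2\le\gamma+2$ and $|\Omega-\alpha\hat a^2|\le2+w/2$. At any site it then gives
\[
\alpha(\hat a^2-a_n^2)\,a_n\le(4+w)\hat a .
\]
So each site is either \emph{empty}, with $a_n=O(1/\alpha)$, or \emph{full}, with $a_n^2=\hat a^2+O(1/\alpha)$. If all sites are full, the sum rule gives $\hat a^2=\gamma+O(1/\alpha)$, as claimed.

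Suppose there is an empty site. In the rotating frame a perturbation $\chi$ of $\psi$ obeys
\[
\dot\chi_n=[i(\omega_n-\Omega)+\gamma+2(i\alpha-1)a_n^2]\chi_n+(i\alpha-1)\psi_n^2\bar\chi_n+i(\chi_{n-1}+\chi_{n+1}).
\]
On pairs $(\chi,\bar\chi)$ the generator is $\mathcal A=\mathcal A_0+O(1)$, where $\mathcal A_0$ is block diagonal with blocks
\[
\begin{pmatrix}-i\Omega&0\\0&i\Omega\end{pmatrix}\ \text{at empty sites},\qquad
i\alpha\begin{pmatrix}a_n^2&\psi_n^2\\-\bar\psi_n^2&-a_n^2\end{pmatrix}\ \text{at full sites}.
\]
The second block has square zero, and $\Omega$ is of order $\alpha$. The resolvent of $\mathcal A_0$ is therefore $O(1/\alpha)$ on the circle $|\lambda+i\Omega|=\Omega/2$. By homotopy, $\mathcal A$ has an eigenvalue $\lambda$ inside this circle. Let $z$ be an eigenvector and $\Pi$ the projection on the $\chi$-components at empty sites.

On the range of $1-\Pi$ the resolvent of $\mathcal A_0$ is $O(1/\alpha)$ throughout the disc, so $|(1-\Pi)z|\le C|z|/\alpha$. Moreover $\Pi\mathcal A(1-\Pi)=O(1)$, and the Hermitian part of $\Pi\mathcal A\Pi$ is $\gamma+O(\alpha^{-2})$ on the range of $\Pi$. Pairing the eigenvalue equation with $\Pi z$ gives $\operatorname{Re}\lambda=\gamma+O(1/\alpha)>0$.
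\end{proof}

\begin{lemma}
\label{lem:rep}
Fix $0<\kappa<1$. There is $\varrho>0$ such that, for large $\alpha$ and $N\ge\alpha^2$, a locked state with $c_n\le-\kappa$ on some bond has $\mathcal K\ge e^{\varrho\sqrt\alpha}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:amp} we may assume $a_j^2=\gamma+O(1/\alpha)$ for all $j$. Put $M=\sqrt{2\alpha\gamma}$ and $\xi=Mu$, so that $\|\cdot\|$ is the Euclidean norm of $(\xi,y)$. The generator of (\ref{lin}) is $MA_0+B$, where $\|B\|\le C$ and
\[
A_0(\xi,y)=(D(cy),\nabla\xi).
\]
The symmetric operator $L=Dc\nabla$ has the form $\langle\xi,L\xi\rangle=-\sum c_j(\nabla\xi_j)^2$. Take $\ell=\lceil1/\kappa\rceil$, put $\xi_{n+1+j}=-\xi_{n-j}=1-j/\ell$ for $0\le j\le\ell$, and put $\xi=0$ elsewhere. Then $\langle\xi,L\xi\rangle\ge4\kappa-2/\ell\ge2\kappa$ and $|\xi|^2\le2\ell\le4/\kappa$. So the top eigenvalue $\nu^2$ of $L$ satisfies
\begin{equation}
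\nu^2\ge\kappa^2/2 .
\label{nu}
\end{equation}
If $\xi_*$ is a top eigenvector, then $z=(\xi_*,\nabla\xi_*/\nu)$ is an admissible perturbation and $A_0z=\nu z$.

Under $e^{\tau A_0}$ we have $\xi''=L\xi$ and $y'=\nabla\xi$, so the spectral theorem gives $\|e^{\tau A_0}\|\le C_1e^{\nu\tau}$ with $C_1=C_1(\kappa)$. The Dyson series now yields
\[
\|e^{t(MA_0+B)}-e^{tMA_0}\|\le C_1\left(e^{C_1Ct}-1\right)e^{tM\nu}.
\]
Choose $t_0>0$, independent of $\alpha$ and $N$, so that the prefactor equals $1/2$. By time $t_0$ the perturbation $z$ has grown by at least $\frac12e^{t_0M\nu}$.
\end{proof}

Extend $g$ by zero outside $[-1,1]$ and let $g_\kappa=\max(g,\kappa)$, which is Lipschitz. We call a sequence $\sigma$ a \emph{$\kappa$-orbit} with parameter $\mu$ if, for all $n$,
\begin{equation}
|\sigma_n|<1+\kappa,\qquad |\alpha D\sigma_n-g_\kappa(\sigma_{n-1})+\mu+\omega_n|\le6\kappa .
\label{pseudo}
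\end{equation}

\begin{lemma}
\label{lem:orbit}
For large $\alpha$, if a locked state is not unstable and all $c_n>-\kappa$, then its current is a $\kappa$-orbit.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:amp}, $x_n=O(1)$ and $r_n=1+O(1/\alpha)$. By (\ref{stat}), both $s_n$ and $s_{n-1}$ equal $\sigma_{n-1}+O(1/\alpha)$. Hence $|c_n|+|c_{n-1}|=g(\sigma_{n-1})+O(\alpha^{-1/2})$. Removing the absolute values changes this by at most $4\kappa$, and replacing $g$ by $g_\kappa$ changes it by at most $\kappa$. Insert the result in (\ref{stat}).
\end{proof}

\subsection{Existence and stability}

\begin{proposition}
\label{prop}
Fix $\kappa,h>0$ and $\mu_0$. Suppose there are $N$-periodic sequences $X^-\le X^+$ with values in $[-1+\kappa,1-\kappa]$ such that
\begin{equation}
\begin{aligned}
\alpha DX^-_n&\le g(X^-_{n-1})-(\mu_0+2h)-\omega_n,\\
\alpha DX^+_n&\ge g(X^+_{n-1})-(\mu_0-2h)-\omega_n .
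\end{aligned}
\label{H}
\end{equation}
If $\alpha\ge C$ and $N\ge C$, the ring has a stable locked state with all $c_n\ge1/C$ and $\mathcal K\le C$.
\end{proposition}

\begin{proof}
\emph{Step 1: the random map.} Let $|\mu-\mu_0|\le h$. For large $\alpha$ the transformation
\[
(TX)_n=X_{n-1}+\alpha^{-1}[g(X_{n-1})-\mu-\omega_n]
\]
preserves order on the box $X^-\le X\le X^+$. By (\ref{H}) it maps the box into itself. So (\ref{map}) has a periodic solution $X$ in the box. Its linearization is
\[
\mathcal Lv_n=\alpha Dv_n-g'(X_{n-1})v_{n-1}.
\]
This has the form $\mathcal L=\alpha(1-S)$ with a nonnegative matrix $S$. Since $g$ is concave, $Z=X-X^-\ge0$ satisfies $\mathcal LZ\ge h$. Hence $Z>0$ and $SZ<Z$, so $S$ has spectral radius less than one and $\mathcal L^{-1}\ge0$. Using $Z\le2$ and $\mathcal L\mathbf 1\le C$, we get
\begin{equation}
1/C\le\mathcal L^{-1}\mathbf 1\le2/h .
\label{Linv}
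\end{equation}
In particular $\mathcal L^{-1}$ is bounded in the supremum norm.

If $X'$ is a solution in the box for $\mu'$, concavity gives $\mathcal L(X'-X)\le\mu-\mu'$. Using this also with the two solutions exchanged, we find for $\mu'\ge\mu$
\begin{equation}
(\mu'-\mu)/C\le X_n-X'_n\le C(\mu'-\mu).
\label{mono}
\end{equation}
Thus $X$ is unique and continuous in $\mu$.

\emph{Step 2: the exact equations.} Regard $(\sigma,x)$ as the unknowns and choose $c_n>0$. In the second equation of (\ref{stat}), use the first to express $\sigma_n$ through $\sigma_{n-1}$ and $x_n$. The system becomes
\begin{equation}
\alpha D\sigma_n=x_n+R_n,\qquad x_n=g(\sigma_{n-1})-\mu-\omega_n+R'_n .
\label{pert}
\end{equation}
Here $R_n$ and $R_n'$ are smooth functions of a bounded number of variables. They and their first derivatives are $O(1/\alpha)$ on a supremum-norm ball of fixed radius around $(X,\alpha DX)$.

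When $R=R'=0$, this point is a solution, and by (\ref{Linv}) the Jacobian there has a bounded inverse. The contraction principle gives a solution of (\ref{pert}) within $O(1/\alpha)$ of $(X,\alpha DX)$, unique in a smaller ball of fixed radius. By the implicit function theorem it is differentiable in $\Omega=\alpha\gamma-\mu$, with
\begin{equation}
\partial_\Omega\sigma=\mathcal L^{-1}\mathbf 1+O(1/\alpha),\qquad \partial_\Omega x=O(1).
\label{deriv}
\end{equation}

\emph{Step 3: closing the ring.} We have $\varphi_n=\arcsin X_n+O(1/\alpha)$. By (\ref{mono}), as $\mu$ crosses $[\mu_0-h,\mu_0+h]$ the sum $\sum\varphi_n$ changes by at least $N(2h/C-O(1/\alpha))>2\pi$. For some $\mu$ it belongs to $\pi N+2\pi\mathbb Z$. This gives a locked state with $c_n\ge1/C$.

\emph{Step 4: a stationary perturbation.} Put $u^0=\partial_\Omega\ln a$ and $m=\partial_\Omega\varphi$. Differentiating the stationary equations shows that $(u^0,m)$ solves (\ref{lin}) with $\dot u=0$ and $f\equiv1$, although $\sum m_n\neq0$. By (\ref{Linv}) and (\ref{deriv}), $u^0=O(1/\alpha)$, $m=\partial_\Omega\sigma/c+O(1/\alpha)$ and $1/C\le m\le C$. By (\ref{stat}) and its derivative, $Ds$, $Dc$ and $Dm$ are all $O(1/\alpha)$. The equation $f\equiv1$ gives
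\begin{equation}
2\alpha\gamma u^0=1-2sm+O(1/\alpha).
\label{u0}
\end{equation}

\emph{Step 5: a Lyapunov function.} For a general perturbation define $\eta$, $e$ and $v$ by
\[
y=m\eta,\qquad e=D\eta,\qquad u=u^0\bar\eta+v,\qquad \bar\eta_n=\tfrac12(\eta_n+\eta_{n-1}).
\]
In (\ref{lin}) at site $n$, separate the part equal to $\bar\eta_n$ times the solution of Step 4, using $\eta_n=\bar\eta_n+e_n/2$ and $\eta_{n-1}=\bar\eta_n-e_n/2$. The terms of order one in $e_n$ cancel in $f_n$ and add in $\dot u_n$:
\begin{align}
f_n&=\bar\eta_n+2\alpha\gamma v_n+O(1)v+O(1/\alpha)e,\label{f}\\
\dot u_n&=-2\gamma v_n+s_n(v_{n+1}-v_{n-1})+c_nm_ne_n+O(1/\alpha)v+O(1/\alpha)e.\notag
\end{align}
From $m\dot\eta=\nabla f$ we obtain
\[
\dot{\bar\eta}_n=\frac{\alpha\gamma}{m_n}(v_{n+1}-v_{n-1})+O(1)v+O(1)e .
\]
Together with (\ref{u0}), this gives
\begin{equation}
\dot v_n=-2\gamma v_n+V_n(v_{n+1}-v_{n-1})+c_nm_ne_n+O(1/\alpha)v+O(1/\alpha)e,
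\label{v}
\end{equation}
where $V=2s-1/(2m)$ is bounded and $DV=O(1/\alpha)$. Consider
\[
E_0=\frac12\sum m_n\eta_n^2+\alpha\gamma\sum\frac{v_n^2}{c_nm_n},\qquad E_1=-\sum v_ne_n .
\]
The first sum in $E_0$ contributes $\sum\eta_n\nabla f_n=-\sum e_nf_n$ to $\dot E_0$. There are three cancellations:
\begin{itemize}
\item $\sum e_n\bar\eta_n=\frac12\sum D(\eta^2)_n=0$;
\item the terms $\mp2\alpha\gamma\sum v_ne_n$ coming from (\ref{f}) and (\ref{v}) cancel;
\item for $W=V/(cm)$, $\sum W_nv_n(v_{n+1}-v_{n-1})=-\sum(\nabla W_n)v_nv_{n+1}=O(1/\alpha)|v|^2$.
\end{itemize}
Since also $\dot e=O(\alpha)v+O(1)e$, there is a constant $d>0$ such that for large $\alpha$
\begin{align*}
\dot E_0&\le-d\alpha|v|^2+C|v||e|+C|e|^2/\alpha,\\
\dot E_1&\le-d|e|^2+C|v||e|+C\alpha|v|^2 .
\end{align*}
Take $E=E_0+\frac{d}{2C}E_1$. For large $\alpha$ and a constant $d'>0$,
\[
\dot E\le-d'\left(\alpha|v|^2+|e|^2\right).
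\]
Up to constant factors, $E$ is equivalent to $|\eta|^2+\alpha|v|^2$, and hence to $\|(u,y)\|^2$ because $u^0=O(1/\alpha)$. This proves $\mathcal K\le C$. Finally, $\dot E=0$ forces $v=0$ and $\eta$ constant, and then $\sum m_n\eta_n=0$ forces $\eta=0$. So the state is stable.
\end{proof}

Theorem \ref{thm:main}(a) follows at once. For $w<2$, the inequalities (\ref{H}) hold with $\mu_0=1$, $X^-\equiv0$ and $X^+\equiv1-\kappa$, if $h$ and $\kappa$ are small.

\section{Ensemble properties}
\label{sec:ens}

Let now $w>2$. For $0<\mu<2$ the mean drift $g-\mu$ of (\ref{map}) has an attracting zero at $s_*(\mu)=\sqrt{1-\mu^2/4}$ and a repelling zero at $-s_*(\mu)$. An orbit can be lost by climbing from $s_*$ to $1$, or by falling from $s_*$ below $-s_*$. The next lemma identifies $I_+$ and $I_-$ as the costs of these two events.

\subsection{Escape probabilities}

\begin{lemma}
\label{lem:ld}
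Let $b$ be bounded and Lipschitz, and let
\[
X_n=X_{n-1}+\alpha^{-1}[b(X_{n-1})-\omega_n],\qquad X_0=z_0<z_1,
\]
with independent uniform $\omega_n$. Put $W=\int_{z_0}^{z_1}Q(-b(s))\,ds$.
\begin{itemize}
\item[(i)] If $b<0$ on $[z_0,z_1]$ and $W'<W$, then for large $\alpha$, with probability at least $1-e^{-\alpha W'}$, the chain drops below $z_0$ within $\alpha^2$ steps and before reaching $z_1$.
\item[(ii)] If $\inf b>-w/2$ and $W'>W$, then for large $\alpha$ the chain reaches $z_1$ within $C\alpha$ steps with probability at least $e^{-\alpha W'}$.
\end{itemize}
The mirror statements hold for downward crossings, with $Q(b)$ in place of $Q(-b)$.
\end{lemma}

\begin{proof}
For a bounded Lipschitz function $p$, let $U(s)=\int_{z_0}^sp$. Then
\begin{equation}
\alpha[U(X_n)-U(X_{n-1})]=p(X_{n-1})[b(X_{n-1})-\omega_n]+O(1/\alpha).
\label{U}
\end{equation}

(i) Choose $p>0$ with $p<Q(-b)$ on $[z_0,z_1]$ and $U(z_1)>W'$. On this interval $\Lambda(p)+pb\le-2d$ for some $d>0$. By (\ref{U}), $\exp(\alpha U(X_n)+dn)$ is a supermartingale up to the exit from $[z_0,z_1)$. An exit through $z_1$ therefore has probability at most $e^{-\alpha U(z_1)}$. The probability of no exit within $\alpha^2$ steps is at most $e^{-d\lfloor\alpha^2\rfloor}$.

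(ii) Take $p=Q(-b)+\tau$ with $\tau>0$ so small that $U(z_1)<W'$. Under a new law $\tilde{\mathbb P}$, give $\omega_n$ the conditional density $e^{-p\omega-\Lambda(p)}$ relative to the uniform one, with $p=p(X_{n-1})$. Convexity gives $\Lambda'(Q(-b))\ge-b$. Hence the new drift $b+\Lambda'(p)$ is bounded below by a positive constant. By optional stopping, the hitting time $T$ of $[z_1,\infty)$ has $\tilde{\mathbb P}$-mean $O(\alpha)$, so $\tilde{\mathbb P}(T\le C\alpha)\ge1/2$.

On this event, (\ref{U}) and $\Lambda(p)+pb\ge0$ give
\[
\frac{d\mathbb P}{d\tilde{\mathbb P}}=\exp\sum_{n\le T}[p\,\omega_n+\Lambda(p)]\ge e^{-\alpha U(z_1)-O(1)} .
\]
The mirror statements follow from the symmetry of the law of $\omega_n$.
\end{proof}

\subsection{Locking: proof of Theorem \ref{thm:main}(b)(i)}

Choose $\mu_0\in(0,2)$ with $I_\pm(\mu_0)>I-\varepsilon/2$. By monotone convergence we can choose $h,\kappa>0$ and levels
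\[
0<\zeta_-<s_*(\mu_0+2h)<s_*(\mu_0-2h)<\zeta_+<1-\kappa
\]
such that both integrals
\[
\int_{\zeta_+}^{1-\kappa}Q(\mu_0-2h-g)\,ds,\qquad \int_{-\zeta_-}^{\zeta_-}Q(g-\mu_0-2h)\,ds
\]
exceed $I-\varepsilon/2$.

From every site start two runs of (\ref{map}). The upper run has $\mu=\mu_0-2h$, starts at $\zeta_+$, and is alive until it drops below $\zeta_+$. The lower run has $\mu=\mu_0+2h$, starts at $\zeta_-$, and is alive until it exceeds $\zeta_-$.

Since $\alpha^2\le N$, the first $\lfloor\alpha^2\rfloor$ steps of a run use independent frequencies. Apply Lemma \ref{lem:ld}(i) to each of the $2N$ runs. With probability at least
\[
1-2Ne^{-(I-\varepsilon/2)\alpha}\ge1-Ne^{-(I-\varepsilon)\alpha},
\]
all runs end within $\alpha^2$ steps, no upper run reaches $1-\kappa$, and no lower run reaches $-\zeta_-$.

On this event let $X_n^+$ be the largest value of the upper runs alive at site $n$, and $X_n^-$ the smallest value of the lower runs alive there. These sequences are periodic, and
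\[
-\zeta_-<X^-\le\zeta_-<\zeta_+\le X^+<1-\kappa .
\]
The successor of $X^+_{n-1}$ in its run is either alive or below $\zeta_+$. In both cases it is at most $X_n^+$, which is the second inequality in (\ref{H}). The first follows in the same way. Proposition \ref{prop} completes the proof. \qed

\subsection{Loss of locking: proof of Theorem \ref{thm:main}(b)(ii)}

We must exclude all values of $\mu$ simultaneously. We first find $\mu_0$ in the interval $\mathcal J=(0,2)\cap(2-w/2,w/2)$ with
\begin{equation}
I_+(\mu_0)<I_-(\mu_0)<I+\varepsilon .
\label{mu0}
\end{equation}
On $\mathcal J$ both functions are finite and continuous. Near its left end we have $I_+<I_-$. If $w\ge4$, this is because $I_+\to0$ there. If $w<4$, it is because $I_-\to\infty$. Indeed, $\Lambda(p)\le pw/2-\ln(pw)$ implies $Q(b)\ge(w/2-b)^{-1}$ for $b$ near $w/2$, and $g(s)\ge2-2s^2$.

Let $\mu_*=\sup\{\mu\in\mathcal J:I_+(\mu)<I_-(\mu)\}$. Then $\mu_*<2$, since $I_-\to0$ as $\mu\to2$. For $\mu_*<\mu<2$ we have $I_+\ge I_-$; recall that $I_+=\infty$ when $\mu>w/2$. As $I_-$ is continuous at $\mu_*$, it follows that $I\ge I_-(\mu_*)$. Any $\mu_0$ slightly below $\mu_*$ satisfies (\ref{mu0}).

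Write $I_\pm=I_\pm(\mu_0)$. Fix $\delta>0$ with $I_++3\delta<I_-$ and $I_-+2\delta<I+\varepsilon$. Fix $0<\zeta<s_*(\mu_0)$ with $\int_{-\zeta}^\zeta Q(g-\mu_0)\,ds>I_--\delta$. Let $X$ and $Y$ be the chains of Lemma \ref{lem:ld} with drifts
\[
b_X=g_\kappa-\mu_0-6\kappa,\qquad b_Y=g_\kappa-\mu_0+6\kappa .
\]
For small $\kappa$ both drifts take values in a compact subset of $(-w/2,w/2)$, and $b_X>0$ on $[-\zeta,\zeta]$. By dominated convergence we can fix $\kappa$ so that the costs $W$ of the following crossings satisfy:
\begin{center}
\begin{tabular}{lll}
$Y$ from $1+\kappa$ down to $-1-\kappa$:&&$W<I_-+\delta$,\\
$X$ from $-1-\kappa$ up to $\zeta$:&&$W<I_++\delta$,\\
$X$ from $-\zeta$ up to $1+\kappa$:&&$W<I_++\delta$,\\
$X$ from $\zeta$ down to $-\zeta$:&&$W>I_--\delta$.
\end{tabular}
\end{center}
For large $\alpha$ the one-step maps of $X$ and $Y$ are increasing. By (\ref{pseudo}), a $\kappa$-orbit with $\mu\le\mu_0$ that starts above $X$ stays above $X$. One with $\mu\ge\mu_0$ that starts below $Y$ stays below $Y$.

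Take a block of $\ell=\lceil e^{(I_-+2\delta)\alpha}\rceil$ consecutive sites, and call its first $\ell'=\lceil e^{(I_++2\delta)\alpha}\rceil$ sites its head. Divide the block into pieces of length $\lceil C\alpha\rceil$. Consider three events.
\begin{itemize}
\item[(A)] In some piece, $Y$ started from $1+\kappa$ reaches $-1-\kappa$.
\item[(B)] In some piece in the first half of the head, $X$ started from $-1-\kappa$ reaches $\zeta$. In some piece in the second half, $X$ started from $-\zeta$ reaches $1+\kappa$.
\item[(C)] Every run of $X$ started from $\zeta$ at a site of the head exceeds $\zeta$ within $\alpha^2$ steps and before reaching $-\zeta$.
\end{itemize}
By Lemma \ref{lem:ld}(ii) and the independence of the pieces, (A) and (B) have probability tending to one as $\alpha\to\infty$. By Lemma \ref{lem:ld}(i), (C) fails with probability at most $\ell'e^{-(I_--\delta)\alpha}\to0$. All three events depend only on the frequencies in the block, since $\ell'+\alpha^2<\ell$.

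Suppose all three occur. Then (A) excludes every $\kappa$-orbit with $\mu\ge\mu_0$. Let $\sigma$ be a $\kappa$-orbit with $\mu\le\mu_0$. By (B), it reaches $\zeta$ in the first half of the head.

It then stays above $-\zeta$ for the rest of the head. Otherwise, start $X$ from $\zeta$ at the last site before the fall at which $\sigma\ge\zeta$. This run stays below $\sigma$, so it reaches $-\zeta$ without exceeding $\zeta$, contrary to (C). The second part of (B) now forces $\sigma$ to reach $1+\kappa$, which is impossible.

So for large $\alpha$ each block excludes all $\kappa$-orbits with probability at least $1-1/e$. The ring contains at least $\lfloor Ne^{-(I+\varepsilon)\alpha}\rfloor$ disjoint, independent blocks. Therefore
\begin{equation}
\mathbb P(\text{a $\kappa$-orbit exists for some }\mu)\le\exp\left(-\lfloor Ne^{-(I+\varepsilon)\alpha}\rfloor\right).
\label{noorbit}
\end{equation}
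If there is no $\kappa$-orbit, Lemma \ref{lem:orbit} shows that every locked state is unstable or has a bond with $c_n\le-\kappa$. Lemma \ref{lem:rep} completes the proof. \qed

\subsection{The constant at strong disorder}

For large $w$ and bounded $b\ge0$, $Q(b)=24bw^{-2}(1+O(w^{-2}))$. With $\mu=2\cos\phi$, the integrals (\ref{I}) become
\[
I_-\sim\frac{24}{w^2}(2\phi-\sin2\phi),\qquad
I_+\sim\frac{24}{w^2}\left(\phi-\frac\pi2+2\cos\phi-\sin\phi\cos\phi\right).
\]
They balance when $\phi+\pi/2=(2+\sin\phi)\cos\phi$, that is, at $\phi\approx0.568$. Thus $I(w)\approx5.5/w^2$ and $\alpha_c\approx0.18\,w^2\ln N$. The factor $w^2$ agrees with the one-dimensional scaling estimate of Ref.~\cite{ME}, whose parameter $\alpha$ is the inverse of ours.

\section{Phase approximation}
\label{sec:phase}

Eliminating the amplitudes in (\ref{polar}) at large gain gives the Kuramoto--Sakaguchi ring
\begin{equation}
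\dot\theta_n=\omega_n+\alpha\gamma+\alpha(s_n-s_{n-1})-c_n-c_{n-1}.
\label{ks}
\end{equation}
Up to sign conventions, this is the phase model of Ref.~\cite{LP}. Its Jacobian is tridiagonal, which allows us to state both sides of the threshold in terms of eigenvalues.

\begin{theorem}
\label{thm:phase}
Let $w>2$ and let $N\to\infty$ with $\alpha/\ln N\to A\in(0,\infty)$. If $A>1/I(w)$, then with probability tending to one (\ref{ks}) has a stable locked state. If $A<1/I(w)$, then with probability tending to one all its locked states are unstable.
\end{theorem}

\begin{proof}
The stationary equations are (\ref{stat}) with $\sigma=s$, $r=1$ and no quadratic term. The Jacobian $J$ acts by
\[
(J\delta\theta)_n=(\alpha c_n+s_n)\nabla\delta\theta_n-(\alpha c_{n-1}-s_{n-1})D\delta\theta_n .
\]
If $A>1/I$, Section \ref{sec:ens} gives (\ref{H}) with probability tending to one. Steps 1--3 of Proposition \ref{prop} then give a locked state with $c_n\ge1/C$. For this state $J$ is the generator of an irreducible Markov chain, so the state is stable.

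Let $A<1/I$. Summing the stationary equations over the ring shows that $\mu=O(1)$ for every locked state, so $Ds=O(1/\alpha)$. The proof of Lemma \ref{lem:orbit} applies. By (\ref{noorbit}), with probability tending to one every locked state has a bond with $c_n\le-\kappa$. It remains to show that such a state is unstable.

Put $G=5+J/\alpha=5+L+O(1/\alpha)$, with $L$ as in Lemma \ref{lem:rep}. The spectrum of $G$ lies within $O(1/\alpha)$ of the real interval $[1,9]$. The diagonal entries of $G$ are positive, and
\[
d_n:=G_{n,n+1}G_{n+1,n}=c_n^2-s_n^2/\alpha^2 .
\]
Call a bond \emph{weak} if $d_n<0$. For $0\le\tau\le1$, let $H_\tau$ be the symmetric matrix with the diagonal of $G$ and with off-diagonal entries $\tau\sqrt{|d_n|}$ on weak bonds and $\sqrt{d_n}$ on the others. Let $k=\lfloor\alpha^2\rfloor<N$ and $F(\tau)=\operatorname{tr}H_\tau^k$.

A closed walk of length $k$ cannot wind around the ring, so it crosses each bond equally often in both directions. Hence $\operatorname{tr}G^k$ is a polynomial with nonnegative coefficients in the diagonal entries and the $d_n$. Separating the walks that use weak bonds gives
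\begin{equation}
\operatorname{tr}G^k\ge F(0)-[F(1)-F(0)] .
\label{trace}
\end{equation}
The function $F$ is nondecreasing, and the eigenvalues of $H_\tau$ are positive by Gershgorin's theorem. The off-diagonal entries of $H_0$ are $|c_n|+O(1/\alpha)$. Testing $H_0$ on the absolute values of the entries of a top eigenvector of $L$, and using (\ref{nu}), gives
\[
F(0)\ge(5+\kappa^2/3)^k .
\]

On a weak bond $|c_n|<1/\alpha$. Since $Ds=O(1/\alpha)$, we have $|c_j|\le\kappa^2/100$ within distance $\alpha/C$ of such a bond. Let $z$ be a unit eigenvector of $H_\tau$ with eigenvalue at least $5+\kappa^2/4$. In these neighborhoods the eigenvalue equation gives
\[
|z_j|\le\tfrac12\max(|z_{j-1}|,|z_{j+1}|).
\]
Iterate this bound and sum over the weak bonds. Each site lies in $O(\alpha)$ of the neighborhoods, so $|\langle z,(\partial_\tau H_\tau)z\rangle|\le e^{-\alpha/C}$, with a larger $C$. Splitting the spectrum at $5+\kappa^2/4$, we obtain
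\[
F'(\tau)\le ke^{-\alpha/C}F(\tau)+kN(5+\kappa^2/4)^k=o(1)F(\tau),
\]
because $\ln N=O(\alpha)=o(k)$.

Thus $F(1)=(1+o(1))F(0)$, and (\ref{trace}) gives $\operatorname{tr}G^k\ge\frac12(5+\kappa^2/3)^k$. So $G$ has an eigenvalue of modulus at least $(5+\kappa^2/3)(2N)^{-1/k}=5+\kappa^2/3-o(1)$. This eigenvalue lies within $O(1/\alpha)$ of $[1,9]$, so its real part exceeds $5$. Hence $J$ has an eigenvalue with positive real part.
\end{proof}

\section{Conclusions}

We have determined how the nonlinear frequency shift needed to lock a disordered Ginzburg--Landau ring depends on its size. It stays bounded for $w<2$ and grows as $\ln N/I(w)$ for $w>2$, at every fixed gain. The constant comes from two competing escape mechanisms for the current. The winding number lets the ring tune its common frequency so as to make the likelier of the two as rare as possible.

The results have three limitations. They concern large $\alpha$, so they give no numerical threshold at the moderate values simulated in Ref.~\cite{LP}. For finite gain, we have shown that every locked state below the threshold is unstable or amplifies a perturbation by $e^{\varrho\sqrt\alpha}$ within a bounded time; we have proved that there is always a growing eigenmode only in the phase approximation. Finally, we have not estimated the basin of the locked state or described the time-dependent defects that replace it.

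\end{document}
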